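\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}

\newcommand{\Cs}{C$^*$}
\newcommand{\C}{\mathbb C}
\newcommand{\Hil}{\mathcal H}
\newcommand{\Afr}{\mathfrak A}
\newcommand{\eps}{\varepsilon}

\title[Purely infinite, simple free products]
{A direct proof that certain reduced free product
\Cs-algebras are purely infinite and simple}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05, 46L35, 46L54}

\begin{document}

\begin{abstract}
Choda and Dykema proved that a nontracial reduced free product
$(A,\phi)=(A_1,\phi_1)*(A_2,\phi_2)$ is purely infinite and simple when
$A_1$ is a reduced crossed product by an infinite group, $\phi_1$ comes from
an invariant state, $A_2\ne\C$ and the states are faithful. We give a short
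proof that uses only the definition of the reduced free product. For a
positive $a\in A$ with $\phi(a)=1$, we write down an element $s$, a
normalized sum of conjugates of a single word, such that $s^*as$ is close
to $1$.
\end{abstract}

\maketitle

Let $A_1$ and $A_2$ be unital \Cs-algebras, with states $\phi_1$ and $\phi_2$
that have faithful GNS representations. Their reduced free product
\[
 (A,\phi)=(A_1,\phi_1)*(A_2,\phi_2)
\]
goes back to Voiculescu~\cite{V} and Avitzour~\cite{Av}; see also~\cite{VDN}.
We need only its defining properties: $A$ is generated by unital copies of
$A_1$ and $A_2$, the state $\phi$ extends $\phi_1$ and $\phi_2$, the two
copies are free with respect to $\phi$, and the GNS representation of $\phi$
is faithful.

Pure infiniteness was introduced by Cuntz~\cite{C}. We use the standard
characterization \cite[Prop.~4.1.1]{R}: a unital \Cs-algebra $A\ne\C$ is
purely infinite and simple if and only if, for each nonzero positive
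$a\in A$, there is $r\in A$ with $r^*ar=1$.

Choda and Dykema~\cite{CD} conjectured that a simple reduced free product is
purely infinite whenever $\phi$ is not a trace. Following earlier work
in~\cite{DR1,D2,DR2}, they proved the theorem stated below. Their proof
presents $A$ as a crossed product of an infinite free product $D$. It shows
that $D$ is purely infinite and simple by means of Bercovici and Voiculescu's
superconvergence theorem~\cite{BV} and a theorem of Dykema and
R{\o}rdam~\cite{DR2}. It then proves that the action on $D$ is outer and
applies a result of Kishimoto and Kumjian~\cite{KK}. There is now a second
route, through Robert's notion of selflessness. The algebra $A$ is selfless
by a theorem of Klisse and Pagliero~\cite[Thm.~D]{KP}, and nontracial
selfless algebras are purely infinite and simple by
Robert~\cite[Thm.~3.1]{Ro} and, for nonfaithful states, Gould~\cite{G}. This
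route embeds an infinite free product in an ultrapower of $A$, so it too
needs the pure infiniteness of infinite free products.

In this note we verify the condition $r^*ar=1$ directly, using none of these
results. Several ingredients of the argument are familiar. The projection $P$
and its orthogonal translates come from the averaging arguments of
Powers~\cite{P} and Avitzour~\cite{Av}, and the relations in Claim~1(i) are
the basis of~\cite{H} and~\cite{KP}. Conjugation by far-out unitaries in the
centralizer, as in Claim~3, was used by Dykema~\cite{D1} to prove simplicity.
The splitting of a sum of free elements into creation, annihilation and
diagonal parts is the one behind the free central limit theorem~\cite{V};
compare Haagerup and Pisier~\cite{HP}. The closest precedent is Ozawa's
criterion for selflessness~\cite[Thm.~13]{O}, applied to free products
in~\cite{FKOP}. There one builds an isometry $T$ with $T^*aT=\phi(a)1$, whose
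real part lies in an ultrapower of $A$. The point added here is that, when
$\phi$ is not a trace, passing to a long word makes the annihilation part
negligible (Claim~2). The creation part can then itself be approximated by an
element of $A$, and the theorem follows at once.

\begin{notation}
Put $A_\iota^\circ=\ker\phi_\iota$, and $\|c\|_2=\phi(c^*c)^{1/2}$ for
$c\in A$. A \emph{reduced word} is a product $a_1\cdots a_m$, $m\ge1$, whose
letters are taken alternately from $A_1^\circ$ and $A_2^\circ$. It has
\emph{type $\iota$} if both its first and its last letter are taken from
$A_\iota^\circ$. Freeness says that $\phi$ vanishes on reduced words.
Together with $1$, they span a dense subspace of $A$.

We let $A$ act on the GNS space $\Hil$ of $\phi$, with cyclic vector
$\Omega$. Let $\Hil_\iota$ be the closed span of the vectors $w\Omega$, where
$w$ is a reduced word beginning in $A_\iota^\circ$. By freeness,
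$\Hil=\C\Omega\oplus\Hil_1\oplus\Hil_2$. We write $P$ for the projection onto
$\Hil_2$, and $Q=1-P$.
\end{notation}

\begin{theorem}[Choda--Dykema]
Let $\alpha$ be an action of an infinite discrete group $G$ on a unital
\Cs-algebra $B$, and let $A_1=B\rtimes_{\alpha,r}G$, with canonical unitaries
$u_g$. Let $\phi_1$ be the state on $A_1$ that restricts to a given faithful
$\alpha$-invariant state on $B$ and is zero on $Bu_g$ for all $g\ne e$. Let
$\phi_2$ be a faithful state on a unital \Cs-algebra $A_2\ne\C$. If $\phi_1$
and $\phi_2$ are not both traces, then the \Cs-algebra $A$ in
\[
 (A,\phi)=(A_1,\phi_1)*(A_2,\phi_2)
\]
is purely infinite and simple.
\end{theorem}

\begin{proof}
Let $a\in A$ be positive and nonzero. Since $\Omega$ is cyclic, there is
$r\in A$ with $\phi(r^*ar)=1$. Replacing $a$ by $r^*ar$, we may assume that
$\phi(a)=1$. It suffices to find $s\in A$ with $\|s^*as-1\|<1$, for then
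$s(s^*as)^{-1/2}$ compresses $a$ to $1$. We will take for $s$ a normalized
sum of conjugates of one long word, and compare it with an operator $t$ on
$\Hil$ for which the compression is easy to compute. Fix $0<\eps<1$.

\begin{claim}
\leavevmode
\begin{enumerate}
\item[(i)] $PyP=\phi(y)P$ for $y\in A_1$, and $QyQ=\phi(y)Q$ for $y\in A_2$.
\item[(ii)] If $w$ is a reduced word of type $1$, then $PwP=0$.
\item[(iii)] If $w=a_1\cdots a_m$ is a reduced word of type $2$ and
$\xi\in Q\Hil$, then $w\xi\in P\Hil$ and
$\|w\xi\|=\|a_1\|_2\cdots\|a_m\|_2\,\|\xi\|$.
\end{enumerate}
\end{claim}

\begin{proof}
By the definition of $P$, a letter $c\in A_1^\circ$ maps $P\Hil$ into
$Q\Hil$, and a letter $c\in A_2^\circ$ maps $Q\Hil$ into $P\Hil$. Taking
$c=y-\phi(y)1$ gives (i). Taking $y=c^*c$ in (i) shows that each of these two
maps multiplies norms by $\|c\|_2$. Now (ii) and (iii) follow by applying the
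letters of $w$ one at a time.
\end{proof}

\begin{claim}
There is $d\in A$ such that
\[
 dQ=PdQ,\qquad Qd^*dQ=Q,\qquad \|Qd\|\le\eps .
\]
\end{claim}

\begin{proof}
For $\iota=1,2$, the GNS space of $\phi_\iota$ has dimension at least two, so
there is $c_\iota\in A_\iota^\circ$ with $\|c_\iota\|_2>0$. If $\phi_\iota$
is not a trace, we can also arrange that
$\|c_\iota\|_2\ne\|c_\iota^*\|_2$. Indeed, by polarization some
$c\in A_\iota$ has $\phi(c^*c)\ne\phi(cc^*)$, and replacing $c$ by
$c-\phi(c)1$ lowers both numbers by $|\phi(c)|^2$. After passing to adjoints
where necessary and rescaling, we have
\[
 \|c_\iota^*\|_2\le\|c_\iota\|_2=1\quad(\iota=1,2),
 \qquad \lambda:=\|c_1^*\|_2\,\|c_2^*\|_2<1 .
\]
Choose $k\ge1$ with $\lambda^k\le\eps$ and put $d=c_2(c_1c_2)^k$. Both $d$
and $d^*$ are reduced words of type $2$. By Claim~1(iii), $d$ maps $Q\Hil$
isometrically into $P\Hil$, and $\|Qd\|=\|d^*Q\|\le\lambda^k$.
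\end{proof}

Let $\Afr$ be the linear span of the elements
\begin{equation}\label{eq:span}
 y\quad\text{and}\quad ywz,
\end{equation}
where $y,z\in\bigcup_{h\in G}Bu_h$ and $w$ is a reduced word of type $2$.
Every reduced word lies either in $A_1$ or in $A_1wA_1$ for such a $w$, so
$\Afr$ is dense in $A$. Since also $1\in\Afr$, we may fix $x\in\Afr$ with
\[
 \|a-x\|\le\eps,\qquad \phi(x)=1 .
\]
Fix also an integer $n$ so large that $1/n\le\eps$ and
$\|d\|/\sqrt n\le\eps$.

\begin{claim}
There are unitaries $v_1,\dots,v_n\in A_1$ such that, for all $i$ and $j$,
\[
 Pv_i^*v_jP=\delta_{ij}P
 \qquad\text{and}\qquad
 Pv_i^*xv_jP=\delta_{ij}P .
\]
\end{claim}

\begin{proof}
Write $x$ as a finite sum of terms of the form \eqref{eq:span}. Take a finite
set $F=F^{-1}\subseteq G$, containing $e$, such that every $y$ and $z$ that
occurs lies in $\bigcup_{h\in F}Bu_h$. As $G$ is infinite, we can choose
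successively
\[
 g_j\notin F\cup Fg_1\cup\dots\cup Fg_{j-1}\qquad(j=1,\dots,n).
\]
Put $v_j=u_{g_j}$. For $h\in F$, the group elements $g_i^{-1}h$ and $hg_j$
are nontrivial, and so is $g_i^{-1}hg_j$ when $i\ne j$.

Consider a term $y$. For $i\ne j$ we have $\phi(v_i^*yv_j)=0$, while
$\phi(v_i^*yv_i)=\phi(y)$ by invariance of the state. So Claim~1(i) gives
\[
 Pv_i^*yv_jP=\delta_{ij}\phi(y)P .
\]
The same reasoning with $y=1$ gives the first identity of the claim.

Now consider a term $ywz$. The elements $v_i^*y$ and $zv_j$ lie in
$A_1^\circ$, so $(v_i^*y)\,w\,(zv_j)$ is a reduced word of type $1$. Thus
$Pv_i^*(ywz)v_jP=0$ by Claim~1(ii). Also $\phi(ywz)=0$, since splitting off
the scalar parts of $y$ and $z$ writes $ywz$ as a linear combination of
reduced words. Summing over the terms of $x$ gives
$Pv_i^*xv_jP=\delta_{ij}\phi(x)P=\delta_{ij}P$.
\end{proof}

By Claim~3, the projections $P_i=v_iPv_i^*$ are mutually orthogonal. Define
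\[
 s=\frac1{\sqrt n}\sum_{i=1}^n v_i\,d\,v_i^*\in A,
 \qquad
 t=\frac1{\sqrt n}\sum_{i=1}^n v_i\,PdQ\,v_i^* .
\]

\begin{claim}
We have $\|t\|\le1$, $\|t^*xt-1\|\le\eps$ and $\|s-t\|\le2\eps$.
\end{claim}

\begin{proof}
Claim~2 gives $Qd^*PdQ=Q$. Hence, by Claim~3,
\begin{equation}\label{eq:txt}
 t^*xt=\frac1n\sum_{i,j}v_iQd^*\,(Pv_i^*xv_jP)\,dQv_j^*
 =\frac1n\sum_i v_iQv_i^*=1-\frac1n\sum_iP_i .
\end{equation}
The same computation gives $t^*t=1-\frac1n\sum_iP_i$. Since $\sum_iP_i$ is a
projection, the first two assertions follow.

For the third, note that $d-PdQ=dP=PdP+QdP$. Therefore
\[
 \sqrt n\,(s-t)=\sum_iX_i+\sum_iY_i,
 \qquad X_i=v_iPdPv_i^*,\quad Y_i=v_iQdPv_i^* .
\]
As $X_i=P_iX_iP_i$, we have $\|\sum_iX_i\|\le\|d\|$. As $Y_i=Y_iP_i$, we have
$Y_iY_j^*=0$ for $i\ne j$, and so
\[
 \Bigl\|\sum_iY_i\Bigr\|^2=\Bigl\|\sum_iY_iY_i^*\Bigr\|
 \le n\|Qd\|^2\le n\eps^2 .
\]
Thus $\|s-t\|\le\|d\|/\sqrt n+\eps\le2\eps$.
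\end{proof}

By Claim~4, $\|s\|\le3$, and
\begin{align*}
 \|s^*as-1\|
 &\le\|a\|\,(\|s\|+\|t\|)\,\|s-t\|+\|t^*(a-x)t\|+\|t^*xt-1\|\\
 &\le(8\|a\|+2)\,\eps .
\end{align*}
This is less than $1$ if $\eps$ was chosen small enough, and the theorem is
proved.
\end{proof}

\begin{remark}
The proof uses faithfulness of the GNS representations, but not of the states
themselves. Moreover, the crossed product serves only to provide Claim~3. It
is enough to assume instead that $A_1$ contains unitaries $u_1,u_2,\dots$
with $\phi(u_p^*u_q)=\delta_{pq}$ and $\phi(u_p^*yu_p)=\phi(y)$ for all
$y\in A_1$. An example is the sequence of powers of a Haar unitary in the
centralizer of $\phi_1$.

To see this, let $y$ and $z$ in \eqref{eq:span} range over $A_1$. By Bessel's
inequality, $\phi(u_p^*y)\to0$ and $\phi(yu_p)\to0$ for every $y\in A_1$. So
we can choose distinct $v_1,\dots,v_n$ successively among the $u_p$, making
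the finitely many numbers $\phi(v_i^*y)$, $\phi(zv_j)$ and, for $i\ne j$,
$\phi(v_i^*yv_j)$ as small as we wish. Each $(v_i^*y)\,w\,(zv_j)$ is then as
close in norm as we wish to the word of type $1$ obtained by centering its
two outer factors. Hence the first identity of Claim~3 holds exactly, and the
second holds to within $\eps/n$ in norm. Because $\|dQ\|=1$, this changes
\eqref{eq:txt} by at most $\eps$, and the rest of the proof is the same. This
more general statement also follows from \cite{KP,Ro,G}.
\end{remark}

\end{document}
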